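\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thrm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\hQ}{\widehat Q}
\newcommand{\band}[1]{[\![#1]\!]}

\begin{document}

\title[Fock--Goncharov quivers and quotients of Coxeter groups]{Fock--Goncharov quivers, loops at punctures,\\ and quotients of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felikson, Shapiro and Tumarkin proved that the Barot--Marsh group of a loop-free triangulation depends only on the marked surface, provided that the numbers of punctures and boundary components add up to at least four. Their quivers are the case $m=2$ of the quivers attached by Fock and Goncharov to $\mathrm{PGL}_m$-local systems. We extend the invariance to every $m\ge2$ and every marked surface. For $m\ge3$ we also find the exact effect of loops: two triangulations without self-folded triangles give isomorphic groups if and only if they have the same number of punctures carrying a loop. The same criterion holds for the corresponding quotients of Artin groups.
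\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The underlying graph of a quiver $Q$ without multiple arrows is a Coxeter diagram. Barot and Marsh~\cite{BM} added to its Coxeter relations one relation for each chordless oriented cycle. They showed that the resulting group $G(Q)$ is the Weyl group whenever $Q$ is mutation-equivalent to a Dynkin quiver. Grant and Marsh~\cite{GM} lifted this to a presentation $B(Q)$ of the Artin group.

Affine quivers and unpunctured surfaces were treated by Felikson and Tumarkin~\cite{FeTu1}, and the braid groups of unpunctured surfaces by Qiu and Zhou~\cite{QZ1}. Felikson, Shapiro and Tumarkin~\cite[Theorem 3.7]{FeSTu} then proved that all loop-free triangulations of a marked surface give the same group $G(Q)$, if the surface has at least four \emph{features} (punctures and boundary components). For surfaces with boundary this restriction is unnecessary, see~\cite[Section 6.5]{FeSTu} and, for $B(Q)$,~\cite[Corollary E]{QZ2}. For closed surfaces with three punctures the invariance is checked in genus two, and expected in general, in~\cite[Section 6.4]{FeSTu}.

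These surface quivers are the first members of a series. For each $m\ge2$, Fock and Goncharov~\cite{FG} attach to a triangulation $T$ without self-folded triangles a quiver $Q_m(T)$, which defines the cluster structure on the space of framed $\mathrm{PGL}_m$-local systems. The usual quiver of $T$ is $Q_2(T)$. Potentials on $Q_m(T)$ were studied in~\cite{G,A}. For the groups, the closest result in higher rank that we know of is due to Baader and L\"onne~\cite{BL}. They prove the invariance of groups with relations of Grant--Marsh type for planar graphs coming from positive braids.

\medskip

In this paper we extend the theorem of~\cite{FeSTu} to all $m$ and all surfaces. For $m\ge3$ we also replace the assumption on loops by a necessary and sufficient condition. Denote by $\ell(T)$ the number of punctures at which some loop of $T$ is based.

\begin{thrm}[Theorem~\ref{main} and Proposition~\ref{three}]
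Let $T$ and $T'$ be triangulations without self-folded triangles of a marked surface $S$.
\begin{itemize}
\item[(a)] If $m\ge2$ and $T,T'$ have no loops, then $G(Q_m(T))\cong G(Q_m(T'))$.
\item[(b)] If $m\ge3$, then the following are equivalent:
\[
G(Q_m(T))\cong G(Q_m(T')),\quad B(Q_m(T))\cong B(Q_m(T')),\quad \ell(T)=\ell(T').
\]
\end{itemize}
\end{thrm}

For $m=2$ we prove the case of closed surfaces with three punctures; the other cases are the results quoted above. For $m\ge3$, part (a) is contained in (b). Part (b) shows that loops at boundary points do not affect the group, while loops at punctures do. By omitting some of the cycle relations we also obtain, for $m\ge3$, a group that is the same for all triangulations without self-folded triangles. This covers closed surfaces with one or two punctures, which have no loop-free triangulations.

A flip changes $Q_m(T)$ by a long sequence of mutations, and the cycles around punctures may acquire chords on the way. We therefore first keep only the relations given by the faces of the quiver. For this group a flip induces an isomorphism, for which we find a closed formula. The formula lets us restore the other relations one puncture at a time. It also yields a pentagon identity, which handles three punctures, where no flip is loop-free. The necessity in (b) comes from reflection representations.

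\medskip

Section~\ref{prelim} describes the quivers and their chordless oriented cycles. Section~\ref{groups} introduces the groups and states the results in full. Flips are studied in Section~\ref{flips}, and the invariance is proved in Section~\ref{connect}. Section~\ref{reps} distinguishes the groups with different $\ell(T)$. Section~\ref{further} collects consequences and open questions.

\section{Triangulated surfaces and Fock--Goncharov quivers}
\label{prelim}

\subsection{Triangulations}
We use marked surfaces, arcs, ideal triangulations, flips and quiver mutations $\mu_k$ as in~\cite{FST}. Surfaces are connected and oriented. The few small surfaces excluded in~\cite{FST}, such as the thrice punctured sphere, have at most one triangulation without self-folded triangles, and we exclude them too.

A \emph{loop} is an arc with equal endpoints. The \emph{valence} of a puncture is the number of corners of triangles at it. A triangulation is \emph{regular} if it has no self-folded triangles. Loop-free triangulations are regular.

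A \emph{polygon} of $T$ is a disc without interior marked points, glued from distinct triangles of $T$, whose sides are pairwise distinct in $S$. Its vertices may coincide in $S$. Retriangulating a polygon preserves regularity.

\subsection{The quivers}
Let $T$ be regular, and let $abc$ be a triangle with corners listed counterclockwise. Its \emph{lattice points} are the points, other than the corners, with integer barycentric coordinates $(x_a,x_b,x_c)$ of sum $m$. The lines on which one coordinate is an integer cut $abc$ into $m^2$ small triangles. We call them \emph{upright} if they point the same way as $abc$, and \emph{inverted} otherwise. Turn each side of each inverted triangle into an arrow, in one of the directions
\[
(1,-1,0),\qquad (0,1,-1),\qquad (-1,0,1).
\]
Do this in all triangles of $T$ and delete the lattice points on $\partial S$. We obtain an oriented graph $\hQ_m(T)$. Deleting its $2$-cycles gives the quiver $Q_m(T)$.

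If $S$ is closed, $\hQ_m(T)$ cuts it into discs bounded by oriented cycles. These \emph{regions} are of three kinds:
\begin{itemize}
\item small triangles with no side on an arc;
\item quadrilaterals made of two upright triangles sharing a segment of an arc that does not reach a puncture;
\item one \emph{punctured region} around each puncture.
\end{itemize}
Let $m\ge3$. An arrow with both ends on arcs bounds a punctured region, and the boundaries of the punctured regions are disjoint simple cycles. Hence there are no multiple arrows, and the only $2$-cycles surround punctures of valence two. Deleting such a $2$-cycle merges its region and two inverted triangles into a quadrilateral. The boundary cycles of the regions of $Q_m(T)$ are its \emph{faces}. We denote the set of faces by $\F(T)$.

If $S$ has boundary, then $Q_m(T)$ is a full subquiver of the quiver of the double of $(S,T)$. In this case $\F(T)$ is the set of faces of the double that lie in this subquiver.

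\subsection{Chordless cycles}
Let $p$ be a puncture and $0<h<m$. The lines $x_a=h$, taken over all corners $a$ at $p$, form a closed oriented path $C(p,h)$ in $\hQ_m(T)$. We call it a \emph{level cycle}, and we call it \emph{embedded} if it has no repeated vertices. The cycle $C(p,m-1)$ bounds the punctured region.

The next lemma extends~\cite[Proposition 4.2]{A}, where loops are not allowed.

\begin{lemma}
\label{cycles}
Let $m\ge3$ and let $T$ be regular.
\begin{itemize}
\item[(a)] $C(p,h)$ is embedded if and only if $2h>m$ or $T$ has no loop at $p$. In this case it has no chords in $\hQ_m(T)$.
\item[(b)] The chordless oriented cycles of $Q_m(T)$ are the faces and the embedded level cycles of length at least three.
\end{itemize}
\end{lemma}

\begin{proof}
By doubling we may assume that $S$ is closed.

(a) Some triangle has two corners $a,b$ at $p$ exactly when there is a loop at $p$. The lines $x_a=h$ and $x_b=h$ meet exactly when $2h\le m$. If $2h>m$, two points of these lines can be lattice neighbours only if $m=2h-1$ and both lie on the side $ab$. There are no arrows along this side.

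(b) Triangles are chordless, and so are the faces $C(p,m-1)$, by (a). In a quadrilateral face, two opposite vertices are interior to different triangles of $T$. The other two lie on one arc or are the ends of a deleted $2$-cycle. So all faces are chordless.

Conversely, let $C$ be a chordless oriented cycle that is not a triangular face. Then no two consecutive arrows of $C$ lie on a triangular face. At a vertex on an arc, an incoming arrow has two continuations in $\hQ_m(T)$: along its inverted triangle and along its level cycle. The first has been deleted or lies on a triangular face, so $C$ uses the second.

At a vertex $z$ interior to a triangle, $C$ either follows a level cycle or turns along a face. If it turns, the face is a quadrilateral $u\to z\to v\to z'\to u$ with $u,v$ on arcs. The paths $z'\to u\to z$ and $z\to v\to z'$ follow level cycles, so $C$ is this face. If $C$ never turns, it is a level cycle.
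\end{proof}

\begin{remark}
\label{rank2}
We need $m=2$ only for closed surfaces and \emph{simple} triangulations, meaning regular ones in which no two triangles share two sides. Then all valences are at least three, and $\hQ_2(T)=Q_2(T)$ has no multiple arrows. In this case we let $\F(T)$ consist of the inverted triangles only. If $T$ is also loop-free, the proof above shows that the other chordless oriented cycles are the cycles $C(p,1)$.
\end{remark}

\section{Groups from triangulations}
\label{groups}

\subsection{Construction}
Write
\[
{}^gh=ghg^{-1},\qquad \band{g_1,\dots,g_r}={}^{g_1\cdots g_{r-1}}g_r.
\]
Elements $g,h$ \emph{braid} if $ghg=hgh$. Let $Q$ be a quiver without multiple arrows, and let $\C$ be a set of chordless oriented cycles of $Q$. The group $B(Q,\C)$ has a generator $s_x$ for each vertex $x$, and the following relations.
\begin{itemize}
\item[(B1)] $s_x$ and $s_y$ braid if $x,y$ are joined, and commute otherwise.
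\item[(B2)] For each cycle $x_1\to\dots\to x_d\to x_1$ in $\C$, the element $s_{x_1}$ commutes with $\band{s_{x_2},\dots,s_{x_d}}$.
\end{itemize}
Adding the relations $s_x^2=e$ gives the group $G(Q,\C)$. If $\C$ consists of all chordless oriented cycles, these are the groups $B(Q)$ of~\cite{GM} and $G(Q)$ of~\cite{BM,FeSTu}.

Suppose that in a sequence $g_1,\dots,g_r$ neighbours braid and all other pairs commute. Since ${}^gh={}^{h^{-1}}g$ for braiding elements, induction gives
\begin{equation}
\label{chain}
\band{g_1,\dots,g_r}={}^{(g_2\cdots g_r)^{-1}}g_1.
\end{equation}
Call $(g_1,\dots,g_d)$, $d\ge3$, a \emph{ring} if cyclic neighbours braid and all other pairs commute. Its \emph{cycle relation} says that $g_1$ commutes with $\band{g_2,\dots,g_d}$. For $d\ge4$, a \emph{contraction} replaces two consecutive entries $g_i,g_{i+1}$ by $\band{g_i,g_{i+1}}$.

\begin{lemma}[cf.~{\cite[Lemma 2.4]{GM}}]
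\label{ring}
A rotation or a contraction of a ring is a ring with an equivalent cycle relation.
\end{lemma}

\begin{proof}
The two expressions ${}^{g_i}g_{i+1}={}^{g_{i+1}^{-1}}g_i$ show that the new entry braids with $g_{i+2}$ and with $g_{i-1}$. So a contraction is a ring.

In particular, $(g_1,g_2,y)$ is a ring for $y=\band{g_3,\dots,g_d}$. The cycle relation says that $g_1$ commutes with ${}^{g_2}y={}^{y^{-1}}g_2$. Equivalently, $g_2$ commutes with ${}^yg_1=\band{g_3,\dots,g_d,g_1}$. This settles rotations. After a rotation we may assume that a contraction involves the last two entries, and then the cycle relation does not change.
\end{proof}

\subsection{Admissible mutations}
We isolate a condition under which the computations of~\cite{BM,GM} apply to an arbitrary quiver.

\begin{definition}
A vertex $k$ is \emph{admissible} for $(Q,\C)$ if, for every path $x\to k\to y$, one of the following holds:
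\begin{itemize}
\item there is an arrow $y\to x$, and the triangle on $x,k,y$ belongs to $\C$;
\item $x,y$ are not joined, and every cycle of $\C$ containing both also contains $k$.
\end{itemize}
\end{definition}

For such $k$ the quiver $Q'=\mu_k(Q)$ has no multiple arrows. Suppose that a cycle of $\C$ avoids $k$ and contains an in-neighbour $x$ and an out-neighbour $y$ of $k$. Being chordless, it contains the arrow $y\to x$ for every such pair, so the pair is unique. Define $\C'$ by the following changes to $\C$:
\begin{itemize}
\item in each cycle just described, replace $y\to x$ by $y\to k\to x$;
\item delete $k$ from each cycle of $\C$ of length at least four that contains it;
\item replace the triangles through $k$ by all oriented triangles of $Q'$ through $k$.
\end{itemize}
Apart from reversing the arrows at $k$, the mutation only changes arrows between in- and out-neighbours of $k$. Hence the cycles of $\C'$ are chordless, $k$ is admissible for $(Q',\C')$, and repeating the operation returns $(Q,\C)$. We write $(Q',\C')=\mu_k(Q,\C)$. The construction is compatible with passing to a full subquiver containing $k$.

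\begin{lemma}
\label{mutation}
Let $k$ be admissible. There is an isomorphism $\varphi_k\colon B(Q',\C')\to B(Q,\C)$ sending the generator at $x$ to
\[
t_x=\begin{cases}s_k^{-1}s_xs_k&\text{if $x\to k$ in $Q$,}\\ s_x&\text{otherwise.}\end{cases}
\]
Its composition with the corresponding map for $(Q',\C')$ is an inner automorphism.
\end{lemma}

\begin{proof}
We check the relations of $B(Q',\C')$ on the elements $t_x$. A relation involving no in-neighbour of $k$ in $Q$ is a relation of $B(Q,\C)$. A relation involving no out-neighbour is a conjugate of one by $s_k^{-1}$.

Now let $x\to k\to y$ in $Q$. Then
\[
t_x=\band{s_x,s_k},\qquad s_x=\band{t_k,t_x}.
\]
If $y\to x$, the relation of the triangle says that $t_x$ commutes with $t_y$. Otherwise $s_x$ commutes with $s_y$. This implies that $t_x$ braids with $t_y$, and it is also the relation of the new triangle $y\to k\to x\to y$. Finally, if a cycle gains or loses $k$, the displayed formulas show that one of its two rings is a contraction of the other. Lemma~\ref{ring} applies.

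So $\varphi_k$ is a homomorphism. Both compositions with the map in the opposite direction are conjugations by the inverse of the generator at $k$.
\end{proof}

\subsection{Invariance}
Let $m\ge3$, let $T$ be regular, and let $P$ be a set of punctures at which $T$ has no loops. Let $\C(T,P)$ consist of the faces and of the level cycles $C(p,h)$, of length at least three, with $2h>m$ or $p\in P$. Put
\[
B_m(T,P)=B(Q_m(T),\C(T,P)),\qquad G_m(T,P)=G(Q_m(T),\C(T,P)).
\]

\begin{theorem}
\label{main}
For $m\ge3$ and two such pairs $(T,P)$, $(T',P')$ on $S$, the following are equivalent:
\[
G_m(T,P)\cong G_m(T',P'),\qquad B_m(T,P)\cong B_m(T',P'),\qquad |P|=|P'|.
\]
\end{theorem}

One case needs a separate argument, which also works for $m=2$.

\begin{prop}
\label{three}
Let $S$ be closed with three punctures, and let $m\ge2$. Up to isomorphism, the groups $B(Q_m(T))$ and $G(Q_m(T))$ do not depend on the loop-free triangulation $T$.
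\end{prop}

If $P$ is the set of all punctures without loops, then $B_m(T,P)=B(Q_m(T))$ and $G_m(T,P)=G(Q_m(T))$ by Lemma~\ref{cycles}. So these two statements, together with the results for $m=2$ quoted in the introduction, give the Main Theorem.

All isomorphisms constructed below, as well as their inverses, take generators to conjugates of generators or of their inverses. They therefore descend from $B$ to $G$.

\section{Flips}
\label{flips}

Put $B^\circ(T)=B(Q_m(T),\F(T))$. Let $\Pi=abcd$ be a polygon of a regular triangulation $T$, with corners listed counterclockwise. Let $T'$ be obtained by flipping its diagonal $ac$ to $bd$. If $m=2$, we assume that $S$ is closed and that $T,T'$ are simple.

\subsection{Flips as sequences of admissible mutations}
The decomposition of a flip into mutations is due to~\cite{FG}. We encode its steps by height functions, as for the octahedron recurrence~\cite{Sp}. The faces change by the square moves used in~\cite{G}.

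Identify $\Pi$ with $[0,m]^2$ so that
\[
a=(0,0),\qquad b=(m,0),\qquad c=(m,m),\qquad d=(0,m).
\]
The integer points other than the corners are distinct in $S$. A \emph{height function} is a function $f$ on the integer points that equals $|i-j|$ on $\partial\Pi$ and changes by $\pm1$ along each unit segment. It lies between the height functions
\[
f_-(i,j)=|i-j|\qquad\text{and}\qquad f_+(i,j)=m-|i+j-m|.
\]
In particular, $0\le f\le m$.

Orient the horizontal unit segments towards smaller values of $f$, and the vertical ones towards larger values. If $f$ takes two values on a unit square, its boundary is an oriented cycle. If $f$ takes three values, join the two vertices with the middle value by a diagonal, oriented so that both halves are oriented cycles. We call the undivided squares and the halves \emph{cells}.

Replace the arrows of $\hQ_m(T)$ inside $\Pi$ by these arrows, omitting the segments of $\partial\Pi$. Call the result $\hQ(f)$, and let $Q(f)$ be obtained by deleting its $2$-cycles. Then $Q(f_-)=Q_m(T)$ and $Q(f_+)=Q_m(T')$.

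Let $k$ be an interior local minimum of $f$. It has exactly four neighbours in $Q(f)$: the horizontal ones are in-neighbours and the vertical ones are out-neighbours. Raising $f(k)$ by $2$ reverses the four arrows, and inserts or removes the diagonal in each of the four squares at $k$. This is the mutation $\mu_k$. If $f\ne f_+$, a point with the smallest value of $f$ among those where $f<f_+$ is an interior local minimum. So such steps lead from $f_-$ to $f_+$.

\begin{lemma}
\label{flip}
Every such sequence of steps consists of admissible mutations, and it takes $(Q_m(T),\F(T))$ to $(Q_m(T'),\F(T'))$.
\end{lemma}

\begin{proof}
For $m=2$ there is one step. Since $T$ and $T'$ are simple, no triangle outside $\Pi$ contains two adjacent sides of $\Pi$, and the claim follows from the definitions.

Let $m\ge3$. By doubling we may assume that $S$ is closed. A cell at a corner of $\Pi$ is part of a punctured region of $\hQ(f)$. Any other cell is a region, or forms a region with one upright triangle across $\partial\Pi$ whose third vertex lies outside $\Pi$. As for $\hQ_m(T)$, there are no multiple arrows, and each $2$-cycle bounds a punctured region. At most one arrow of a $2$-cycle lies in $\Pi$, because the sides of $\Pi$ are distinct.

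We show by induction that the current set of cycles is the set of faces of $Q(f)$. Let $k$ be the next vertex to be mutated. Let $x\to k\to y$, and let $\square$ be the unit square containing these three points. Note that
\[
1\le f(x)=f(y)\le m-1.
\]

Suppose that $x,y$ are joined in $Q(f)$. If the arrow is the diagonal of $\square$, the oriented triangle on $x,k,y$ bounds a cell and is a face. Otherwise the arrow lies outside $\Pi$. Then $\square$ is an undivided corner square, and the triangle bounds the punctured region at that corner. It is again a face.

Now let $F$ be any face through $x$ and $y$. There are three cases.
\begin{enumerate}
\item $F$ bounds a punctured region of $\hQ(f)$. A vertex of a corner cell that is interior to $\Pi$ has height $0$ or $m$, so $x,y\in\partial\Pi$. Thus $\square$ is a corner square. Since $x$ lies on only one punctured region, the region of $F$ contains the corner cell of $\square$.
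\item $F$ bounds another region meeting the interior of $\Pi$. Then all its vertices in $\Pi$ lie in one unit square, a cell of which belongs to the region. This square must be $\square$.
\item Otherwise $F$ has vertices in $\Pi$ only if it is a triangle. Then $x,y$ are joined.
\end{enumerate}
In the first two cases $F$ contains $k$ or the diagonal of $\square$. So if $x,y$ are not joined, every face through them contains $k$. Hence $k$ is admissible.

It remains to follow the faces. If the face along $x\to k\to y$ is a triangle, the step removes the arrow $y\to x$, and the face on its other side now passes through $k$. Otherwise the arrow $x\to y$ appears, and this face is replaced by a triangle through $k$ and a face omitting $k$. The same description holds when the arrow disappears or appears because a $2$-cycle is created or destroyed. This is exactly the rule defining $\C'$.
\end{proof}

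Composing the maps of Lemma~\ref{mutation}, we obtain the \emph{flip isomorphism}
\[
\Phi\colon B^\circ(T')\to B^\circ(T).
\]

\subsection{A formula for the flip isomorphism}
Let $t_x$ be the image under $\Phi$ of the generator at $x$. In the next lemma, formulas for points of $\partial S$ are to be omitted.

\begin{lemma}
\label{formula}
The map $\Phi$ does not depend on the sequence of steps, and it is given as follows.
\begin{itemize}
\item[(a)] If $x$ lies outside $\Pi$, on $ab$ or on $cd$, then $t_x=s_x$.
\item[(b)] If $x$ is interior to $abd$ (respectively $bcd$), then $t_x$ is the generator at the point of $abc$ (respectively $acd$) with the same three coordinates.
\item[(c)] Fix $0<j<m$. Put $r_i=s_{(i,j)}$, $t_i=t_{(i,j)}$, $\alpha=r_1r_2\cdots r_{j-1}$ and $\beta=r_{m-1}r_{m-2}\cdots r_{j+1}$. Then
\begin{gather}
t_0={}^{r_0\alpha}r_j,\qquad t_m={}^{r_m\beta}r_j,\qquad t_{m-j}={}^{\alpha\beta}r_j,\label{forward}\\
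r_0=\band{t_{m-j},\dots,t_1,t_0},\qquad r_m=\band{t_{m-j},\dots,t_{m-1},t_m}.\label{backward}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
A step at $k$ changes only the generators at the horizontal neighbours of $k$, which gives (a). The other generators of that row commute with the one at $k$, so the step conjugates the whole row.

Suppose that the steps in row $j$ occur in positions $k_1,\dots,k_N$. Then
\[
t_i=w^{-1}r_iw,\qquad w=r_{k_N}\cdots r_{k_1}.
\]
Along this row $f_-$ has $j$ descents followed by $m-j$ ascents. Each step exchanges a descent with the ascent following it, until all ascents come first. So $w$ is a reduced word for the permutation
\[
\pi(i)=i+m-j\quad(i\le j),\qquad \pi(i)=i-j\quad(i>j).
\]
The elements $r_1,\dots,r_{m-1}$ satisfy the relations of the braid group on $m$ strands. Hence all reduced words for $\pi$ give the same element $w$, and $\Phi$ does not depend on the sequence.

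Recall that if a permutation conjugates one simple transposition to another, then its positive lift conjugates the corresponding generators of the braid group. Therefore ${}^wr_i=r_{\pi(i)}$, that is, $t_{\pi(i)}=r_i$, for $0<i<m$ and $i\ne j$. This is (b).

The word $w\alpha\beta$ is reduced, since $\alpha\beta$ preserves the two blocks on which $\pi$ is increasing. Its permutation sends $j$ to $m-j+1$ and $j+1$ to $m-j$. So ${}^{w\alpha\beta}r_j=r_{m-j}$, which is the formula for $t_{m-j}$.

Finally, $\pi$ has reduced words showing that
\[
w=w_1\,(r_1r_2\cdots r_j)=(r_{m-j}\cdots r_2r_1)\,w_2,
\]
where $w_1,w_2$ are words in $r_2,\dots,r_{m-1}$ and so commute with $r_0$. The first expression and~\eqref{chain} give $t_0=\band{r_0,\dots,r_j}$. The second gives ${}^wr_0=\band{r_{m-j},\dots,r_0}$, and conjugating by $w^{-1}$ gives the formula for $r_0$. The formulas for $t_m$ and $r_m$ are symmetric.
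\end{proof}

Let $N_T(p,h)\subset B^\circ(T)$ be the normal closure of the relator (B2) of an embedded level cycle $C(p,h)$.

\begin{lemma}
\label{level}
Suppose that $C(p,h)$ is embedded for both $T$ and $T'$, and that $h\le m-2$ or $m=2$. Then $\Phi(N_{T'}(p,h))=N_T(p,h)$.
\end{lemma}

\begin{proof}
Compare the ring of elements $s_x$ along the old cycle with the ring of elements $t_x$ along the new one. They agree outside $\Pi$. Each cycle passes through $\Pi$ once for each corner at $p$, and these passages have no common vertices.

At the corner $a$, the old passage starts with $r_0,\dots,r_j$ in row $j=m-h$, and then crosses $abc$ to the side $ab$. The new one starts with $t_0=\band{r_0,\dots,r_j}$, and then crosses $abd$ to $ab$. By Lemma~\ref{formula}(a,b) the remaining entries agree. So the new passage is an iterated contraction of the old one. The same holds at $c$, with $t_m=\band{r_m,\dots,r_j}$ and $j=h$.

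At $d$ and at $b$, the old passage is an iterated contraction of the new one. This follows from~\eqref{backward} with $j=h$ and $j=m-h$ respectively.

Thus the two rings have a common iterated contraction. Its length is $(m-h)n$, where $n$ is the number of corners at $p$ after the diagonal of $\Pi$ is erased. We have $n\ge2$, since the sides of $\Pi$ are distinct. If $m=2$, at most one corner of $\Pi$ is at $p$, so $n$ is the valence of $p$ in $T$ or $T'$, and $n\ge3$. In all cases the length is at least three. By Lemma~\ref{ring}, the two cycle relations are equivalent in every quotient of $B^\circ(T)$.
\end{proof}

\subsection{The pentagon identity}

\begin{lemma}
\label{pentagon}
Let $S$ be closed, and let $\Pi$ be any polygon of a regular triangulation. If $m=2$, assume that all triangulations obtained by retriangulating $\Pi$ are simple. Then, up to an inner automorphism, the composition of flip isomorphisms along a sequence of flips inside $\Pi$ depends only on the first and last triangulations.
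\end{lemma}

\begin{proof}
The $2$-skeleton of the associahedron is simply connected, and its faces are squares and pentagons. The reverse of a flip is given by the reversed sequence of mutations, so a flip followed by its reverse gives an inner automorphism by Lemma~\ref{mutation}. Flips in quadrilaterals with disjoint interiors commute, because $\varphi_k$ and $\varphi_l$ commute when $k$ and $l$ are not joined.

Consider a pentagon $12345$, numbered counterclockwise, with diagonals $13$ and $14$. We compare the flips in $1345$, $1235$ with the flips in $1234$, $1245$, $2345$, always taking $a<b<c<d$. By Lemma~\ref{formula}(b), both sequences carry the generators interior to $123$, $134$, $145$ to the corresponding points of $125$, $235$, $345$. The generators on $12$ and $45$ never change.

Fix $j$. On each side or diagonal $uv$ with $u<v$, consider the point with $x_v=j$. Let $e_{uv}$ be the initial generator there, and put $\xi=e_{13}$ and $\eta=e_{14}$. In Lemma~\ref{formula}(c), $\beta$ is the product of the generators interior to $abc$ with third coordinate $j$, and $\alpha$ is the product of those interior to $acd$ with first coordinate $m-j$. Both are taken along the arrows. Let $\tau,\lambda$ be the products $\beta$ for $123$, $134$, and let $\kappa,\nu$ be the products $\alpha$ for $134$, $145$.

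By (B1), $\tau$ commutes with $\eta,\kappa,\nu$, and both $\nu$ and $e_{15}$ commute with $\xi,\kappa$. By~\eqref{chain}, $\eta$ braids with ${}^\kappa\xi$, and hence with $\zeta={}^{\kappa\tau}\xi$. Using these relations and~\eqref{forward}, we find the new generators after each flip:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc}
abcd&\text{on }bc&\text{on }ad&\text{on }bd\\ \hline
1345&{}^{e_{34}\lambda}\eta&{}^{e_{15}\nu}\eta&{}^{\nu\lambda}\eta\\
1235&{}^{e_{23}\tau}\xi&{}^{e_{15}\nu\eta\kappa}\xi&\zeta\\ \hline
1234&{}^{e_{23}\tau}\xi&{}^{\eta\kappa}\xi&\zeta\\
1245&{}^{\zeta\eta}\zeta=\eta&{}^{e_{15}\nu\eta\kappa}\xi&{}^{\nu\eta}\zeta\\
2345&{}^{e_{34}\lambda}\eta&{}^{\nu\eta\zeta}\eta=\zeta&{}^{\nu\lambda}\eta
\end{array}
\]
Both sequences end with the same elements on $23$, $34$, $15$, $25$ and $35$.
\end{proof}

\section{Connecting triangulations}
\label{connect}

\subsection{Triangulations without loops at given punctures}

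\begin{lemma}
\label{free}
Let $P$ be a set of punctures, and suppose that some marked point $o$ is not in $P$. Then any two regular triangulations without loops at points of $P$ are connected by flips through triangulations of the same kind.
\end{lemma}

\begin{proof}
We first allow self-folded triangles, and use the combing procedure of Mosher~\cite{M} (see also~\cite{H}).

Let $T^*$ be a triangulation with the largest number of arcs ending at $o$. Suppose that it has an arc not ending at $o$. By connectedness, some such arc is a side of a triangle with vertex $o$. It is not the folded side of a self-folded triangle, since that side contains both vertices of the triangle. Flipping it creates one more arc at $o$, a contradiction. So all arcs of $T^*$ end at $o$.

Let $T$ be any triangulation. Take an arc $\omega\in T^*\setminus T$, oriented from $o$ and in minimal position with respect to $T$. The first arc $\gamma_1$ crossed by $\omega$ is not a folded side, since otherwise the simple curve $\omega$ would spiral forever around the enclosed puncture. Flip $\gamma_1$. The new arc $\gamma$ ends at $o$.

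If $\gamma\ne\omega$, the initial segment of $\omega$ leaves the quadrilateral through a side $\gamma_2$, which is now the first arc crossed. Every segment of $\omega$ in the quadrilateral that crosses $\gamma$ avoids the initial segment, and therefore also has an end on this side. So $\omega$ crosses $\gamma$ fewer times than $\gamma_2$. Thus the total number of crossings of $\omega$ with all arcs except the first one crossed has decreased.

Repeating this, we reach a triangulation containing $\omega$. Only arcs crossing $\omega$ are flipped, so we can insert the arcs of $T^*$ one after another. All new arcs end at $o$. Hence our two triangulations are connected, through $T^*$, by a sequence $T_0,\dots,T_N$ without loops at points of $P$.

Now we remove the self-folded triangles. Call an arc \emph{bad} if it is a loop at a point of $P$ or cuts out a once punctured monogon. Let $A_i$ be the set of arcs of $T_i$ that are not bad. The bad arcs of $T_i$ are separating, so both $A_i$ and $A_i\cap A_{i+1}$ cut $S$ into discs without interior marked points.

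If such a disc contains a bad arc of $T_i$ or $T_{i+1}$, the enclosed puncture occurs exactly once among its corners. No diagonal from this corner is a loop. Any triangulation of the disc can be turned into the fan at this corner by flips creating only such diagonals.

Consequently, $A_i$ extends to a triangulation $T_i'$ without bad arcs. Moreover, $T_i'$ and $T_{i+1}'$ can be connected without bad arcs inside each disc cut out by $A_i\cap A_{i+1}$. Indeed, a disc not covered by the previous paragraph is a triangle, or a quadrilateral neither of whose diagonals is bad. Since $T_0'=T_0$ and $T_N'=T_N$, the lemma follows.
\end{proof}

\subsection{Closed surfaces with three punctures}
Let $S$ be closed, of genus $g\ge1$, with punctures $p_1,p_2,p_3$. Each of the $4g+2$ triangles of a loop-free triangulation has all three punctures as vertices. Gluing the triangles around $p_3$ gives a $(4g+2)$-gon whose vertices alternate between $p_1$ and $p_2$.

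The sides of this $(4g+2)$-gon form a cyclic word $W$ in which each letter occurs twice, at odd distance. The distance is at least three, since no puncture has valence two. The word determines the triangulation up to an orientation-preserving homeomorphism.

Say that two loop-free triangulations differ by a \emph{hexagon move} if they agree outside a six-sided polygon having two corners at each puncture. The next lemma refines the regluing argument of~\cite[Lemma 4.15]{FeSTu}.

\begin{lemma}
\label{hexagon}
Up to orientation-preserving homeomorphisms, any two loop-free triangulations of $S$ are connected by hexagon moves.
\end{lemma}

\begin{proof}
For a letter $e$ write $W=eXeY$, so that $|X|$ and $|Y|$ are even and positive. Let $X=vX'$ and $Y=Y'u$ with $|u|+|v|=2$. The three triangles on the sides $uev$, together with the triangle across $e$, form a hexagon with two corners at each puncture. Retriangulate it by cutting off the corner at $p_3$ shared by the first three triangles, and taking the fan at the other corner at $p_3$ in the remaining pentagon. The result is loop-free. If the new $p_1p_2$-arc is again called $e$, its word is
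\[
e\,X'v\,e\,uY'.
\]
The sides of the hexagon are distinct unless $X'$ or $Y'$ is empty, and in that case the word does not change. Iterating, we see that hexagon moves can rotate $X$ and $Y$ cyclically by any two amounts of the same parity.

Now suppose that $W=ZAZB$ with $Z$ nonempty and $A,B$ not both empty. We claim that some letter occurs in both $A$ and $B$. Otherwise one of them, say $A$, is nonempty and is glued only to itself. Its length is even, so its two ends are at the same puncture, say $p_1$. The vertices at $p_2$ inside $A$ are then glued only to each other. This is impossible, since $ZBZ$ also contains a vertex at $p_2$.

Hence we can write
\[
W=ZA_1eA_2ZB_1eB_2=e\,(B_2ZA_1)\,e\,(A_2ZB_1).
\]
The two copies of $e$ are at odd distance, and so are the two copies of $Z$. Therefore $|A_2|$ and $|B_2|$ have the same parity. Rotating, we obtain $eZA_1B_2\,eZB_1A_2$, in which the repeated word is longer. Starting with a single letter $Z$, we eventually reach a word of the form $ZZ$. Such a word is unique up to renaming the letters.
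\end{proof}

\begin{proof}[Proof of Proposition~\ref{three}]
By Lemma~\ref{hexagon} we may assume that $T$ and $T'$ differ by a hexagon move in a polygon $\Pi$.

We first check that every retriangulation of $\Pi$ gives a simple triangulation, as required for $m=2$. Two triangles inside $\Pi$ share at most one side. A triangle outside $\Pi$ has distinct vertices. If it shared two sides with another triangle, the common end of these sides would have valence two. But each puncture has at least two corners in $\Pi$ and at least one outside.

By Lemma~\ref{pentagon}, flips inside $\Pi$ give an isomorphism $\Psi\colon B^\circ(T')\to B^\circ(T)$ that is well defined up to an inner automorphism. Fix a puncture $p$. Exactly one diagonal of $\Pi$ is a loop at $p$. The triangulations containing it form a facet of the associahedron, and the graph of a convex polytope remains connected when the vertices of a facet are removed. So we may compute $\Psi$ along a sequence of flips with no loop at $p$. Lemma~\ref{level} gives
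\[
\Psi(N_{T'}(p,h))=N_T(p,h)
\]
for all level cycles at $p$ that are not already in $\F(T)$.

The sequence depends on $p$, but the image of a normal subgroup does not depend on the sequence. So the equality holds for all three punctures at once. By Lemma~\ref{cycles} and Remark~\ref{rank2}, $\Psi$ induces an isomorphism $B(Q_m(T'))\to B(Q_m(T))$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}: sufficiency}
\label{suff}
Let $|P|=|P'|$. After an orientation-preserving homeomorphism permuting the punctures, we may assume that $P=P'$.

Suppose first that $T$ and $T'$ differ by one flip. If its quadrilateral has distinct sides, Lemmas~\ref{flip} and~\ref{level} give $B_m(T,P)\cong B_m(T',P)$. Two adjacent sides cannot coincide, because both triangulations are regular. If two opposite sides coincide, gluing them gives an annulus with one marked point on each boundary component. A Dehn twist in this annulus takes $T$ to $T'$ and fixes all punctures, so the groups are again isomorphic.

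If some marked point is not in $P$, Lemma~\ref{free} completes the proof. Otherwise $S$ is closed and $T,T'$ are loop-free, so there are at least three punctures. For three punctures we apply Proposition~\ref{three}.

For four or more we use~\cite[Proposition 3.8]{FeSTu}: on a surface with at least four features, a loop-free triangulation can be taken to one combinatorially equivalent to any other by flips through loop-free triangulations. It does not matter whether the equivalence preserves orientation. Indeed, by~\eqref{chain}, inverting all generators identifies the groups of two opposite quivers. \qed

\section{Reflection representations}
\label{reps}

In this section $m\ge3$ and $T$ is regular. We use symmetric forms modelled on quasi-Cartan companions, which were applied to unpunctured surfaces with $m=2$ in~\cite{FeLSTu}.

\subsection{Construction}
Give each arrow of $\hQ_m(T)$ a sign $\varepsilon=\pm1$, working on the double if $S$ has boundary. The sign of a path is the product of the signs of its arrows. The regions form a cell decomposition of a connected closed surface, so the signs of the boundaries of all regions but one can be prescribed. We require every unpunctured region to have sign $-1$.

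Let $V$ be the rational vector space with basis $v_x$ indexed by the vertices of $Q_m(T)$. Put $(v_x,v_x)=2$. For $x\ne y$, let $-(v_x,v_y)$ be the sum of the signs of the arrows of $\hQ_m(T)$ between $x$ and $y$. Denote by $\rho_x$ the reflection in $v_x$.

Let $C=(x_1,\dots,x_d)$ be an oriented cycle. Let $u_i=\pm v_{x_i}$, with the sign of the path from $x_1$ to $x_i$, and put
\[
\delta_C=u_1+\dots+u_d.
\]
Suppose that $d\ge3$, that $(v_{x_i},v_{x_j})=\pm1$ for cyclic neighbours, and that all other pairs are orthogonal. Then $(u_i,u_{i+1})=-1$ for $i<d$, and $(u_d,u_1)=-\varepsilon(C)$. Hence
\begin{equation}
\label{root}
\band{\rho_{x_2},\dots,\rho_{x_d}}\text{ is the reflection in }\delta_C-u_1,\qquad (u_1,\delta_C-u_1)=-1-\varepsilon(C).
\end{equation}

\begin{lemma}
\label{radical}
If $C$ is an embedded level cycle of sign $+1$, possibly of length two, then $\delta_C$ lies in the radical of the form.
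\end{lemma}

\begin{proof}
Since $C$ has no chords, $(\delta_C,u_i)=2-1-1=0$.

The other arrows at vertices of $C$ split into pairs. Each small triangle with a side on $C$ and no side on an arc contributes its other two sides. The remaining arrows are paired in the quadrilateral regions that share two consecutive arrows with $C$. Each pair joins a vertex $y\notin C$ to the ends of a subpath of $C$, and together with this subpath it bounds a region of sign $-1$. So the two contributions of the pair to $(\delta_C,v_y)$ cancel.
\end{proof}

Let $P$ be a set of punctures without loops. Let $V_P$ be the quotient of $V$ by the vectors $\delta_C$, where $C=C(q,h)$ has sign $+1$, and $2h>m$ or $q\in P$. The form descends to $V_P$.

\begin{lemma}
\label{rep}
The map $s_x\mapsto\rho_x$ is a representation of $G_m(T,P)$ on $V_P$.
\end{lemma}

\begin{proof}
The relations $s_x^2=e$ and (B1) are clear, except for the ends $x,y$ of a deleted $2$-cycle. If that cycle has sign $-1$, then $(v_x,v_y)=0$. If it has sign $+1$, then $\rho_x=\rho_y$ on $V_P$. In both cases the reflections commute.

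Let $C\in\C(T,P)$ be a cycle that is not a merged quadrilateral. It has no chords in $\hQ_m(T)$, so~\eqref{root} applies. If $\varepsilon(C)=-1$, the two reflections in (B2) have orthogonal roots. If $\varepsilon(C)=1$, then $C$ is a level cycle with $\delta_C=0$ in $V_P$, and the two reflections coincide.

Finally, let $z\to x\to z'\to y\to z$ be the face obtained by deleting a $2$-cycle on $x,y$. If the $2$-cycle has sign $-1$, so does the face, and~\eqref{root} applies again. Otherwise $\rho_x=\rho_y$, so $\band{\rho_x,\rho_{z'},\rho_y}=\rho_{z'}$, which commutes with $\rho_z$.
\end{proof}

\subsection{Independence of the relations at a puncture}

\begin{lemma}
\label{independent}
Let $p\notin P$ be a puncture at which $T$ has no loop. Put $h=1$ if $m$ is odd, and $h=2$ if $m$ is even. For a suitable choice of signs, the relator of $C(p,h)$ acts non-trivially on $V_P$.
\end{lemma}

\begin{proof}
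The cycle $C=C(p,h)$ bounds a disc in which $p$ is the only puncture. Since $p$ carries no loop, there is another marked point. So we can prescribe the sign of the punctured region at $p$ to make $\varepsilon(C)=1$.

We claim that $\delta_C\ne0$ in $V_P$. Note that $2h\le m$, so $C$ is not among the cycles defining $V_P$. If the claim fails, there is a relation
\[
\sum_D\lambda_D\delta_D=0
\]
in $V$ between embedded level cycles, with $\lambda_C=1$.

Take a triangle $abc$ with corner $a$ at $p$. The cycle space of the graph formed by its arrows is generated by triangular regions, all of sign $-1$. So there is a function $\theta=\pm1$ on its lattice points with $\varepsilon(x\to y)=-\theta(x)\theta(y)$ for all these arrows. Along a line of the triangle contained in $D$, the coefficients of $\delta_D$, multiplied by $\theta$, alternate in sign.

Each lattice point lies on at most three such lines. The coefficient of the relation at the point $(i,j,k)$ therefore gives
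\begin{equation}
\label{system}
(-1)^j\lambda_a(i)+(-1)^k\lambda_b(j)+(-1)^i\lambda_c(k)=0.
\end{equation}
Here $\lambda_a(i)=\pm\lambda_D$ if the line $x_a=i$ belongs to a cycle $D$ of the relation, and $\lambda_a(i)=0$ otherwise, in particular for $i=0$. The functions $\lambda_b,\lambda_c$ are defined in the same way. At points of $\partial S$ all three terms vanish, so~\eqref{system} holds at every lattice point of the triangle.

Putting $k=0$ gives $\lambda_b(j)=-(-1)^j\lambda_a(m-j)$ for $0<j<m$. Together with its cyclic permutations, this yields
\[
\lambda_c=(-1)^m\lambda_a,\qquad\lambda_a=(-1)^m\lambda_b,\qquad\lambda_b=(-1)^m\lambda_c.
\]
If $m$ is odd, then $\lambda_a=0$. If $m$ is even, the three functions are equal. Then~\eqref{system} at $(1,1,m-2)$ gives $\lambda_a(m-2)=0$, and hence $\lambda_a(2)=0$. In both cases this contradicts $\lambda_a(h)=\pm1$, and the claim follows.

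By~\eqref{root}, the relator of $C$ acts as the square of the product of the reflections in $u_1$ and $\delta_C-u_1$. This product fixes $\delta_C$ and sends $u_1$ to $u_1+2\delta_C$. Its square is not the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{main}: necessity}
Suppose that $|P'|<|P|$. Choose $R\subsetneq P$ with $|R|=|P'|$. By Section~\ref{suff}, $G_m(T',P')\cong G_m(T,R)$.

By Lemma~\ref{independent}, some element of the kernel of the natural surjection $G_m(T,R)\to G_m(T,P)$ survives in a linear representation. Finitely generated linear groups are residually finite, so this element survives in a finite quotient $K$. The injection of finite sets
\[
\operatorname{Hom}(G_m(T,P),K)\longrightarrow\operatorname{Hom}(G_m(T,R),K)
\]
is therefore not surjective, and the two groups are not isomorphic. The group $K$ is also a quotient of $B_m(T,R)$, so the same count distinguishes $B_m(T,P)$ from $B_m(T',P')$. \qed

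\section{Further results and remarks}
\label{further}

Throughout this section $m\ge3$.

\subsection{An invariant defined by every regular triangulation}
Take $P=\varnothing$ in Theorem~\ref{main}. For every marked surface, the group $G_m(T,\varnothing)$ is the same for all regular triangulations. Its cycle relations come from the faces and from the level cycles with $2h>m$.

Suppose that $S$ has a loop-free triangulation $T_0$, and put $G_m(S)=G(Q_m(T_0))$. For any regular $T$ we have $G(Q_m(T))\cong G_m(T_0,P)$, where $P$ omits $\ell(T)$ punctures. So $G_m(S)$ is obtained from $G(Q_m(T))$ by adding $\ell(T)\lfloor m/2\rfloor$ relations. In particular, it is a quotient of the Coxeter group of every quiver $Q_m(T)$.

\subsection{Torsion}
For quivers of finite type, the normal closure of the cycle relations in the Coxeter group is torsion-free by~\cite{FeTu2}. The same is true here.

\begin{prop}
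For a regular triangulation $T$, the kernel of the map from the Coxeter group of $Q_m(T)$ onto $G(Q_m(T))$ is torsion-free.
\end{prop}

\begin{proof}
A closed surface with all valences equal to two is a thrice punctured sphere. So some marked point of $S$ is not a puncture of valence two, and we can give all $2$-cycles of $\hQ_m(T)$ sign $-1$. Let $P$ be the set of all punctures without loops.

The vertices generating a finite standard parabolic subgroup span a disjoint union of simply-laced Dynkin diagrams. After sign changes, the Gram matrix of the corresponding vectors in $V_P$ is the Cartan matrix. So this subgroup acts faithfully in the representation of Lemma~\ref{rep}. By a theorem of Tits (see~\cite{D}), every element of finite order in a Coxeter group is conjugate into a finite standard parabolic subgroup.
\end{proof}

\subsection{Arbitrary mutations}
Let $T$ be a loop-free triangulation of the torus with three punctures, and let $T'$ be obtained by any flip. Then $T'$ is regular and $\ell(T')=1$. The quivers $Q_m(T)$ and $Q_m(T')$ are mutation-equivalent and have no multiple arrows, but their groups are not isomorphic. So the relations of chordless cycles alone do not give an invariant of the mutation class.

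We do not know whether the generators of $G_m(S)$, transported along an arbitrary sequence of mutations by the rule of Lemma~\ref{mutation}, always satisfy (B1) for pairs of vertices joined by at most one arrow. Neither do we claim that the isomorphisms of Theorem~\ref{main} are canonical. Lemma~\ref{pentagon} establishes this only for flips inside a polygon.

\end{document}
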